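\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OPTAD}{\mathrm{OPT_{AD}}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dens}{\mathrm{density}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Lam}{\mathcal{L}}
\newcommand{\Code}{\mathcal{C}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\Pr}{\operatorname{\mathbb{P}}}
\newcommand{\sse}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\sg}{\sigma}

\title{Stochastic Load Balancing on Restricted Machines:\\ A Logarithmic Threshold for Reservations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stochastic load balancing with reservations, each job commits to at most $k$ of the $m$ machines before any size is known, and is placed on one of them afterwards. Alem\'an Espinosa, Garg, Ibrahimpur, Olver and Swamy showed that $k=2$ comes within a constant factor of the omniscient optimum on identical machines, and of the adaptive optimum on related machines. They asked whether either guarantee survives when each job has its own set of eligible machines.

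\medskip

We show that neither does, and that the number of reservations needed for a constant factor is $(\log m)^{1\pm o(1)}$ for both benchmarks. Our main result is a polynomial-time algorithm that, for arbitrary eligible sets and arbitrary independent size distributions, reserves $O(\log m)$ machines per job and comes within a constant factor of the omniscient optimum. In the other direction, for every fixed $\kappa<1$, reserving $(\log m)^{\kappa}$ machines can lose a power of $\log m$, even against adaptive policies. For every constant $k$ the worst-case loss is $\Theta(\log m/\log\log m)$, the same as with a single reservation.
\end{abstract}

\section{Introduction}

Stochastic load balancing asks us to place jobs of random size on $m$ machines so that the expected makespan is small. A \emph{non-adaptive} policy fixes all placements in advance. An \emph{adaptive} policy places the jobs one at a time and sees the size of each job once it is placed. The \emph{omniscient optimum} sees every size first. Non-adaptive policies are the easiest to operate, but they can be worse than adaptive ones by a factor $\Omega(\log m/\log\log m)$~\cite{GKNS}.

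Alem\'an Espinosa, Garg, Ibrahimpur, Olver and Swamy~\cite{AGIOS} proposed a way to measure how much flexibility is needed to remove this loss. Each job reserves $k$ machines in advance, and the final assignment, made with full information, must respect the reservations. They proved that $k=2$ is enough to compete with the omniscient optimum on identical machines, and with the adaptive optimum on related machines. Both proofs sample machines uniformly from classes of interchangeable machines.

There are no such classes on \emph{restricted machines}, where a job can run only on a given subset of the machines, for example those that store its data. The authors of~\cite{AGIOS} ask whether two reservations still compete with either benchmark in this setting.

\subsection{Our Contributions}

\subsubsection*{Problem Description}
There is a set $M$ of $m$ machines and a finite set $\J$ of jobs. Job $j$ has a nonempty eligible set $S_j\sse M$ and a random size $P_j\ge 0$ of finite mean. The sizes are independent. A \emph{$k$-reservation} $\sg$ gives each job a nonempty set $\sg(j)\sse S_j$ of at most $k$ machines. For a size vector $p$, let $\cost(\sg;p)$ be the least makespan of an assignment that places each $j$ in $\sg(j)$, and let $\cost(\sg)=\E[\cost(\sg;P)]$.

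As in~\cite{AGIOS}, $\OPT_k$ is the least cost of a $k$-reservation, so $\OPT_m$ is the omniscient optimum. The \emph{price of $k$-reservation} is the worst-case ratio $\OPT_k/\OPT_m$. We write $\OPTAD$ for the least expected makespan of an adaptive policy. Clearly $\OPT_m\le\OPTAD$.

\subsubsection*{Our Results}
Put $\Phi(x)=1+x/\ln(2+x)$. Our main theorem is proved in Section~\ref{sec:upper}.

\begin{theorem}\label{thm:upper}
For every instance on $m$ restricted machines and every $k\ge1$,
\[
\OPT_k\le O\bigl(\Phi(\ln m/k)\bigr)\cdot\OPT_m .
\]
In particular, the price of $\Omega(\log m)$-reservation is $O(1)$. If the distributions are given explicitly, a random $k$-reservation with this expected cost can be computed in polynomial time.
\end{theorem}

The hidden constant is absolute. For $k=\Omega(\log m)$ the theorem also gives a constant-factor approximation algorithm for $\OPT_k$.

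Our lower bounds, proved in Section~\ref{sec:lower}, hold against the weaker benchmark $\OPTAD$ and use only sizes in $\{0,1\}$. The first answers both parts of the question in~\cite{AGIOS} negatively.

\begin{theorem}\label{thm:few}
For all $m$ and $k$ there is an instance on $m$ restricted machines with $\OPT_k\ge\Omega\bigl(\Phi(\ln m/k^2)\bigr)\cdot\OPTAD$.
\end{theorem}

This leaves open the possibility that $\sqrt{\log m}$ reservations suffice. A different construction rules that out.

\begin{theorem}\label{thm:many}
Fix $\kappa\in(0,1)$. For all large $m$ there is an instance on $m$ restricted machines such that, for every $k\le(\ln m)^\kappa$,
\[
\OPT_k\ge(\ln m)^{(1-\sqrt\kappa)^2/2-o(1)}\cdot\OPTAD .
\]
\end{theorem}

\begin{corollary}
On restricted machines, the following hold with either $\OPT_m$ or $\OPTAD$ as the benchmark. For each constant $k$, the worst-case loss of a $k$-reservation is $\Theta(\log m/\log\log m)$. For a constant loss, $O(\log m)$ reservations are sufficient and $(\log m)^{1-o(1)}$ are necessary.
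\end{corollary}

The lower bounds also apply to unrelated machines, which include restricted machines as a special case.

\subsection{Related work}

The closest work is~\cite{AGIOS}. Besides the results above, it shows that $O(\log m)$ reservations have constant price on related machines. There the logarithm counts speed classes, and the argument does not extend to eligibility constraints. Constant-factor approximations to the best non-adaptive policy are due to Kleinberg, Rabani and Tardos~\cite{KRT} for identical machines and to Gupta, Kumar, Nagarajan and Shen~\cite{GKNS} for unrelated machines. We use the effective sizes from those papers. Eberle et al.~\cite{EGMMZ} showed that one reservation is always within $O(\log m/\log\log m)$ of $\OPTAD$.

The power of two choices~\cite{ABKU} has been studied with structured choices, on regular graphs by Kenthapadi and Panigrahy~\cite{KP} and on balanced hypergraphs with edges of logarithmic size by Godfrey~\cite{God}. Bansal, Prabhu, Singla and Sundaram~\cite{BPSS} treat arbitrary graphs, and determine the offline optimum up to a doubly logarithmic factor. In these works the choices are part of the input, whereas we must design them. Theorem~\ref{thm:few} extends the repeated-edge obstruction of~\cite{KP,BPSS} to $k$-sets. Lemma~\ref{lem:closure} is related to the skewness obstruction of~\cite{BPSS}.

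Ahmadian, Cohen and Roghani~\cite{ACR} show that, under independent arrivals, a constant number of edges per request nearly preserves the expected size of a maximum matching. That objective allows a small fraction of the requests to go unserved, which the makespan does not. Load-balancing sparsifiers~\cite{KR,ABLLW,HMT} must preserve the optimum for every subset of the jobs, and they lose a polynomial factor at near-linear size. The graph behind Theorem~\ref{thm:many} is in the spirit of the matching contractors of~\cite{ABLLW}, with the further requirement that all small sets of jobs expand.

\section{Technical Overview}

\subsection{Logarithmically Many Reservations Suffice}

A reservation is costly when some set $R$ of machines contains all the reservations of jobs whose total size far exceeds $|R|$. We take a union bound over $R$. The difficulty is that some machines must be reserved by very many jobs, because they absorb rare overflows from many places. So even the connected sets $R$ are too numerous.

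We give each job one \emph{menu} for each pair $(g,q)$ of powers of two with $gq=O(\log m)$. The menu has at most $q+1$ machines, so the total is $O(\log m)$. Jobs are weighed by their effective size at parameter $g$. In this weight, each machine lies in at most $e^{O(gq)}$ menus, and no set of at most $q$ machines is dense.

We then show that only $e^{O(gn)}$ sets of $n$ machines are dense throughout at parameter $g$. Such a set can be described by an arborescence, in which an arc through a menu of level $q$ takes $O(gq)$ bits to name. A bound of $O(n)$ on the length contributed by each level would lose a factor $\log\log m$. We bound all levels at once through the laminar dual of the shortest arborescence problem. Finally, we split an arbitrary $R$ into layers, one for each $g$. The Chernoff exponent of each layer pays for its description.

\subsection{Fewer Reservations Do Not}

An instance can contain $m^{1-o(1)}$ disjoint copies of a small gadget, so any bad event of probability $m^{-1/2}$ is likely to occur in some copy. For Theorem~\ref{thm:few} the gadget is a group of identical machines. For Theorem~\ref{thm:many} it is a bipartite graph in which all sets of at most $\ln m$ jobs expand, although no subgraph of degree $k$ comes close to having this property. Jobs are codewords and machines are Gaussian threshold tests. The distance of the code gives the expansion. However, a cluster of codewords owes its expansion to a small fraction of each job's machines, and the job cannot know in advance which ones these are.

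\section{Preliminaries}

Throughout, $L=\ln m$. For a vector $p$ indexed by jobs, $p(J)=\sum_{j\in J}p_j$. For $R\sse M$, let
\[
\J[R]=\{j:S_j\sse R\},\qquad \J_\sg[R]=\{j:\sg(j)\sse R\}.
\]

\subsection{Density and Large Jobs}

Let $\dens(p;\sg)=\max_{R\ne\emptyset}p(\J_\sg[R])/|R|$. We write $\dens(p;S)$ when $\sg(j)=S_j$ for all $j$. By max-flow min-cut, the density is the optimal fractional makespan. The rounding theorem of~\cite{LST} then gives the following.

\begin{lemma}\label{lem:density}
We have $\dens(p;\sg)\le\cost(\sg;p)\le\dens(p;\sg)+\max_jp_j$. An assignment meeting the upper bound can be found in polynomial time.
\end{lemma}

\begin{lemma}[\cite{IS}; see also \cite{AGIOS}]\label{lem:max}
If $\E[\max_jP_j]\le\theta/2$, then $\sum_j\E[P_j\mathbf 1(P_j\ge\theta)]\le\theta$.
\end{lemma}

\subsection{Effective Sizes and Concentration}

Let $X_j\in[0,1]$ be independent and let $g\ge1$. The \emph{effective size} of $j$ is $\beta_g(j)=\frac1g\ln\E e^{gX_j}$. Since $e^{gx}\le1+xe^g$ on $[0,1]$,
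\begin{equation}\label{eq:beta}
\beta_g(j)\le\min\{1,\ e^g\E X_j\}.
\end{equation}
We need the following variant of a bound in~\cite{KRT}.

\begin{lemma}\label{lem:tail}
If $s>0$ and $\beta_g(J)\ge s+2$, then $\Pr[X(J)\ge s]>\frac12e^{-g(s+1)}$.
\end{lemma}
\begin{proof}
Let $\pi=\Pr[X(J)\ge s]$. Reveal the jobs in order, and restart the running sum whenever it reaches $s$. At each restart the sum is below $s+1$, so $\Pr[X(J)\ge h(s+1)]\le\pi^h$ for integers $h\ge0$. If $\pi\le\frac12e^{-g(s+1)}$, then
\[
\E e^{gX(J)}\le\sum_{h\ge0}\pi^he^{g(h+1)(s+1)}\le2e^{g(s+1)},
\]
which gives $\beta_g(J)<s+2$.
\end{proof}

\begin{theorem}[Talagrand {\cite[Theorem 3.1.1]{Tal}}]\label{thm:tal}
Let $X$ have independent coordinates and let $A$ be a set of outcomes. Let $d(X)$ be the minimum, over $x,x'\in A$, of the number of $j$ with $X_j\notin\{x_j,x'_j\}$. Then $\E2^{d(X)}\le\Pr[X\in A]^{-2}$.
\end{theorem}

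\begin{theorem}[Slepian~\cite{Sle}]\label{thm:slepian}
Let $Y,Y'$ be centered Gaussian vectors with $\E Y_a^2=\E (Y'_a)^2$ and $\E Y_aY_b\le\E Y'_aY'_b$ for all $a,b$. Then $\max_aY_a$ stochastically dominates $\max_aY'_a$.
\end{theorem}

\subsection{Shortest Arborescences}

Consider a digraph on a set $V$ and a root, with positive arc lengths, in which the root reaches every vertex. Given values $y_Q\ge0$ for $Q\sse V$, put
\begin{equation}\label{eq:y}
y(i\to v)=\sum_{Q:\ v\in Q,\ i\notin Q}y_Q .
\end{equation}
An arc from $i$ to $v$ is \emph{tight} if its length equals $y(i\to v)$. The \emph{dual ascent} starts from $y=0$ and repeats the following step until the root reaches all of $V$ along tight arcs. Choose, by a fixed rule, a strong component $Q\sse V$ of the tight subgraph that no tight arc enters. Raise $y_Q$ until an entering arc is tight.

\begin{theorem}[Edmonds~\cite{Edm}, Fulkerson~\cite{Ful}]\label{thm:arb}
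The sets chosen by the dual ascent are distinct and form a laminar family, so there are at most $2|V|$ steps. At the end, some spanning arborescence has length $\sum_Qy_Q$.
\end{theorem}

\section{Upper Bound on the Price of Reservation}\label{sec:upper}

We prove Theorem~\ref{thm:upper}. Every reservation costs at most $\E P(\J)\le m\cdot\OPT_m$, so we may assume that $m$ is large. We may also assume $k\le L$ and $\OPT_m>0$.

Scale the sizes so that $\Omega(1)\le\OPT_m\le1/4$, and let $X_j=P_j\mathbf 1(P_j<1)$. By Lemmas~\ref{lem:density} and~\ref{lem:max}, every reservation satisfies
\begin{equation}\label{eq:reduce}
\cost(\sg)\le\E[\dens(X;\sg)]+2 .
\end{equation}
Lemma~\ref{lem:density} and~\eqref{eq:beta} also give, for all $R\sse M$,
\begin{equation}\label{eq:fluid}
\E X(\J[R])\le|R|/4,\qquad \beta_g(\J[R])\le e^g|R| .
\end{equation}

\subsection{Machines That Are Likely to Be Overloaded}

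Suppose that a set $U$ of machines becomes unavailable. The next lemma confines the damage to a set $\cl(U)$ that is not much larger.

\begin{lemma}\label{lem:closure}
Let $g,q\ge1$ be integers and let $F=3e^{5gq}$. There is a map $\cl:2^M\to2^M$ such that:
\begin{itemize}
\item[(C1)] $U\sse\cl(U)\sse\cl(U')$ whenever $U\sse U'$;
\item[(C2)] $|\cl(U)|\le F(|U|+1)$;
\item[(C3)] $\beta_g\bigl(\J[Q\cup U]\sm\J[\cl(U)]\bigr)<4|Q|$ whenever $1\le|Q|\le q$.
\end{itemize}
\end{lemma}
\begin{proof}
For a size vector $x$, the function $f_x(R)=x(\J[R])-2|R|$ is supermodular. It therefore has a unique largest maximizer $W(U,x)$ among the supersets of $U$, and $W(U,x)$ is increasing in $U$.

Apply Theorem~\ref{thm:tal} to $A=\{x:\dens(x;S)\le1/2\}$. By Markov's inequality $\Pr[X\in A]\ge1/2$, so $\E d(X)\le2$ by Jensen's inequality. Moreover, $X(\J[R])\le|R|+d(X)$ for all $R$. For $W=W(U,X)$, the inequality $f_X(W)\ge f_X(U)$ gives
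\[
2|W\sm U|\le X(\J[W])\le|W|+d(X).
\]
Hence $\E|W\sm U|\le|U|+2$.

Let $\delta=e^{-5gq}$. Draw $O(m/\delta)$ independent samples $x$ of $X$, to be used for all $U$. Let $\cl(U)$ consist of the machines that lie in $W(U,x)$ for at least a $1.5\delta$ fraction of the samples. Then (C1) holds. By Chernoff bounds and a union bound, with probability at least $1-4^{-m}$ we have, for all $U$,
\[
\{i:\Pr[i\in W(U,X)]\ge2\delta\}\ \sse\ \cl(U)\ \sse\ \{i:\Pr[i\in W(U,X)]\ge\delta\}.
\]
Fix such samples. Then $|\cl(U)|\le|U|+(|U|+2)/\delta$, which gives (C2).

For (C3), let $J=\J[Q\cup U]\sm\J[\cl(U)]$ and suppose $\beta_g(J)\ge4|Q|$. By Lemma~\ref{lem:tail}, the event $X(J)\ge2|Q|$ has probability more than $e^{-4gq}$. On this event some $j\in J$ has $S_j\sse W$, since otherwise $W\cup Q$ would be a larger maximizer. So $W$ contains a machine of $Q\sm\cl(U)$. That has probability at most $2q\delta\le e^{-4gq}$, a contradiction.
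\end{proof}

\subsection{Constructing the Menus}

Let $*$ be a symbol outside $M$. It is used only in the analysis and is never reserved.

\begin{lemma}\label{lem:menus}
Let $g,q\ge1$ be integers. There are nonempty menus $T_j$, each equal to $\{*\}$ or to a subset of $S_j$ of size at most $q+1$, such that:
\begin{itemize}
\item[(M1)] $\beta_g(\{j:i\in T_j\})\le e^{23gq}$ for every $i\in M\cup\{*\}$;
\item[(M2)] $\beta_g(\{j:T_j\sse Q\})\le8|Q|$ for every $Q\sse M$ with $|Q|\le q$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $F$ and $\cl$ from Lemma~\ref{lem:closure}, and let $N\ge1$ be least with $(6F)^{N+1}\ge m$. For each job $j$ and each $t\in\{0,\dots,N-1\}$, keep a list $A_j^t\sse S_j$, initially empty. The lists determine the sets
\[
U_t=\bigl\{i:\beta_g(\{j:i\in A_j^t\})\ge36F^3\bigr\}.
\]
They also determine a chain $M_0\supseteq\dots\supseteq M_{N+1}$, defined by $M_0=M$, $M_{N+1}=\emptyset$ and
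\[
M_{t+1}=\cl(U_t\cup M_{t+2})\qquad(t=N-1,\dots,0).
\]
Apply the following rule for as long as possible:
\begin{quote}
if $S_j\sse M_t$ and $|A_j^t\sm M_{t+2}|\le q$, add a machine of $S_j\sm(A_j^t\cup U_t\cup M_{t+2})$ to $A_j^t$.
\end{quote}
The lists only grow, so by (C1) the sets $U_t$ and $M_t$ only grow. Hence we always have $|A_j^t\sm M_{t+2}|\le q+1$, and $A_j^t=\emptyset$ unless $S_j\sse M_t$. From now on, consider the final state.

We first bound $|M_N|$. Double counting and~\eqref{eq:fluid} give
\[
36F^3\,|U_t\sm M_{t+2}|\le(q+1)e^g|M_t|\le F|M_t| .
\]
By (C2),
\[
|M_{t+1}|\le\frac{|M_t|}{36F}+F|M_{t+2}|+F .
\]
Let $s_t=(6F)^{N+1-t}$ and $\theta=\max_t|M_t|/s_t$. The last inequality gives $|M_{t+1}|/s_{t+1}\le\theta/3+1/6$ for $0\le t<N$. Since $|M_0|\le s_0$ and $M_{N+1}=\emptyset$, we get $\theta\le1$. Thus $|M_N|\le6F$.

Give the menu $\{*\}$ to the jobs of $\J[M_N]$. Their total effective size is at most $6Fe^g\le e^{23gq}$. Every other job has a unique \emph{round} $t<N$ with $j\in\J[M_t]\sm\J[M_{t+1}]$. We give it the menu
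\[
T_j=A_j^t\sm M_{t+2}\ \sse\ M_t\sm M_{t+2}.
\]
If $|T_j|\le q$, then $S_j\sse T_j\cup U_t\cup M_{t+2}$, because the rule no longer applies. In particular $T_j\neq\emptyset$, since $S_j\not\sse M_{t+1}$.

A machine lies in $M_t\sm M_{t+2}$ for at most two values of $t$. So the left side of (M1) is at most $2(36F^3+1)\le e^{23gq}$. For (M2), let $Q_t=Q\cap(M_t\sm M_{t+2})$. A job of round $t$ with $T_j\sse Q$ belongs to $\J[Q_t\cup U_t\cup M_{t+2}]\sm\J[M_{t+1}]$. By (C3), these jobs have total effective size at most $4|Q_t|$. Finally, $\sum_t|Q_t|\le2|Q|$.
\end{proof}

\paragraph{The reservation.}
From here on, $g$ and $q$ range over the powers of two $1,2,4,\dots$. Let $\lambda=L/k$. Let $g_0$ and $k'$ be the largest powers of two that are at most $\max\{1,\frac12\ln\lambda\}$ and $\max\{1,k/4\}$, respectively. Put
\[
G=g_0k',\qquad\Gamma=23+L/G .
\]
Since $g_0=\Theta(\ln(2+\lambda))$ and $k'=\Theta(k)$,
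\begin{equation}\label{eq:params}
G=O(L),\qquad \Gamma+e^{g_0}=O(\Phi(\lambda)).
\end{equation}

By~\eqref{eq:fluid} and Lemma~\ref{lem:density}, we can give each job a \emph{base machine} in $S_j$ so that the means $\E X_j$ sum to at most $1$ on each machine. For $g\ge2g_0$ and $gq\le G$, let $T_j^{g,q}$ be the menus of Lemma~\ref{lem:menus}. We define $\sg(j)$ to consist of the base machine of $j$ and all machines in its menus.

If $k'=1$, there are no menus. Otherwise the menus have total size less than $\sum_{g\ge2g_0}4G/g=4k'\le k$. In both cases $|\sg(j)|\le k$.

For $gq>G$, set $T_j^{g,q}=\{*\}$. Then (M2) is trivial, and $\beta_g(\J)\le e^gm\le e^{\Gamma gq}$. So for all $g\ge2g_0$ and all $q$, we have (M2) and
\begin{equation}\label{eq:rate}
\beta_g(\{j:i\in T_j^{g,q}\})\le e^{\Gamma gq}\qquad\text{for all }i\in M\cup\{*\}.
\end{equation}

\subsection{An Inequality for Laminar Families}

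In this subsection and the next, fix $g$ with $2g_0\le g\le G$, and write $\beta_j=\beta_g(j)$ and $T_j^q=T_j^{g,q}$. Jobs with $\beta_j=0$ are ignored.

A \emph{weighting} of $V\sse M$ consists of numbers $w_{vj}\ge0$ for $v\in V\cap\sg(j)$ such that
\[
w_j:=\sum_vw_{vj}\le\beta_j,\qquad w(v):=\sum_jw_{vj}\le80 .
\]
Write $w(Q)=\sum_{v\in Q}w(v)$. Let $\Lam$ be a laminar family of nonempty subsets of $V$, with values $y_Q\ge0$. Using~\eqref{eq:y}, define the \emph{stretch} $\rho_j$ of job $j$ as the least $\rho\ge1$ such that
\begin{equation}\label{eq:stretch}
y(i\to v)\le\rho\,q\qquad\text{for all $q$, all $i\in T_j^q$ and all $v\in\sg(j)$.}
\end{equation}

\begin{lemma}\label{lem:laminar}
Suppose that $w(Q)\ge40|Q|$ for all $Q\in\Lam$, and that $\rho_j=1$ whenever $w_j>0$. Then $\sum_{Q\in\Lam}y_Q\le70n$, where $n=|\bigcup\Lam|$.
\end{lemma}
\begin{proof}
Delete the sets with $y_Q\le1$. Their values sum to at most $2n$. Suppose $w_j>0$, and fix $a\in T_j^1$. By~\eqref{eq:stretch} with $q=1$, every remaining set that meets $\sg(j)$ contains $a$. Therefore
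\begin{equation}\label{eq:chain}
\text{if $w_j>0$, the remaining sets that meet $\sg(j)$ form a chain.}
\end{equation}

The \emph{home} of a machine is the smallest remaining set that contains it, if there is one. A \emph{branch} of a remaining set $Q$ is a maximal chain of remaining subsets of $Q$. Let $p(Q)\ge1$ be the largest number of machines whose homes lie on one branch of $Q$.

We claim that the values on any branch of $Q$ sum to at most $68\,p(Q)$. This suffices. Take a maximal set $Q$, remove a branch attaining $p(Q)$, and recurse on the subtrees that are left. Each home is removed once, so the values sum to at most $68n$.

To prove the claim, fix a branch of $Q$ and let $p=p(Q)$.

\emph{Sets of size less than $8p$.} For a power of two $s<8p$, consider the sets on the branch with size in $[s,2s)$. If there are any, let $Q_1$ be the smallest and $Q_2$ the largest. The jobs with positive weight on $Q_1$ have total effective size at least $40s>8|Q_2|$. By (M2), one of them has an element of $T_j^{2s}$ outside $Q_2$. By~\eqref{eq:stretch}, the values of these sets sum to at most $2s$. The sum over $s$ is at most $32p$.

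\emph{Sets of size at least $8p$.} If there are any on the branch, let $Q_0$ be the smallest. Order $Q$ so that each remaining subset of $Q$ is an interval. Cut $Q_0$ into intervals of between $8p$ and $16p$ machines. One of them, $I$, has $w(I)\ge40|I|\ge320p$.

Let $H$ be the set of machines in $Q$ whose home contains an endpoint of $I$. These homes lie on two branches of $Q$, so $|H|\le2p$ and $w(I\sm H)\ge160p$.

Suppose $v\in I\sm H$ and $w_{vj}>0$. The home of $v$ is contained in $I$. By~\eqref{eq:chain}, the home of any $i\in\sg(j)\cap Q$ meets $I$. That home is then contained in $I$ or contains an endpoint of $I$. Hence $\sg(j)\cap Q\sse I\cup H$.

These jobs $j$ have total effective size at least $160p$, while $|I\cup H|\le18p$. Choose $q\in[18p,36p)$. By (M2), one of the jobs has an element of $T_j^q$ outside $I\cup H$, and therefore outside $Q$. This job also reserves a machine of $Q_0$. By~\eqref{eq:stretch}, the values from $Q_0$ up to $Q$ sum to at most $36p$. This proves the claim.
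\end{proof}

\begin{corollary}\label{cor:laminar}
If $w(v)=80$ for all $v\in V$, then $\sum_{Q\in\Lam}y_Q\le7\sum_jw_j\rho_j$.
\end{corollary}
\begin{proof}
For $Q\in\Lam$, take the least $d\in\{1,2,4,\dots\}$ such that the jobs of stretch at most $d$ supply at least half of $w(Q)$, and put $Q$ in $\Lam_d$. Apply Lemma~\ref{lem:laminar} to $\Lam_d$, with the values $y/d$ and the weights of the jobs of stretch at most $d$. This gives $\sum_{Q\in\Lam_d}y_Q\le70d\,|\bigcup\Lam_d|$.

The maximal sets of $\Lam_d$ are disjoint, and each gets at least half of its weight from jobs of stretch more than $d/2$. So $40\,|\bigcup\Lam_d|\le\sum_{j:\rho_j>d/2}w_j$. Now sum over $d$, using $\sum_{d<2\rho}d<4\rho$.
\end{proof}

\subsection{Counting Saturated Sets}

For $E\sse R\sse M$, say that $R$ is \emph{$g$-saturated over $E$} if
\[
\beta_g\bigl(\J_\sg[R]\sm\J_\sg[R\sm Q]\bigr)\ge80|Q|\qquad\text{for all }Q\sse R\sm E .
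\]

\begin{lemma}\label{lem:count}
Let $E\sse M$, $n\ge1$ and $r=|E|+n$. At most $\binom{r+n}{n}e^{O(\Gamma gn)}$ sets of size $r$ are $g$-saturated over $E$.
\end{lemma}
\begin{proof}
Give each job an independent exponential clock $\tau_j$ of rate $\beta_j$. We show that each saturated set has a short description with probability at least $1/2$, and then bound the expected number of short descriptions.

\emph{Step 1: a short arborescence.} Fix a saturated set $R$ of size $r$, and let $V=R\sm E$. By Hall's theorem, there is a weighting of $V$ that uses only jobs of $\J_\sg[R]$ and has $w(v)=80$ for all $v\in V$.

Form a digraph on $V$ and a root, where the root stands for all of $E\cup\{*\}$. For each $j\in\J_\sg[R]$, $q\le2G/g$, $i\in T_j^q$ and $v\in(\sg(j)\cap V)\sm\{i\}$, add an arc from $i$ to $v$ of length $q(1+\tau_j)$. The level $q=2G/g$ supplies arcs from the root. Each $v\in V$ is reserved by at least $80$ of these jobs, so the root reaches all of $V$ even if one job is deleted.

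Run the dual ascent, and let $\rho_j$ be the stretch of $j$ at the end. Since $y$ never exceeds an arc length, $\rho_j\le1+\tau_j$. We bound the stretches by a leave-one-out argument, in the manner of the sampling lemma of~\cite{KKT}.

Let $1+a_j$ be the final stretch of $j$ in the run that omits the arcs of $j$. Then $a_j$ is independent of $\tau_j$. The two runs agree until an arc of $j$ becomes tight, and this happens exactly when $\tau_j\le a_j$. Hence $\rho_j-1\le\min\{a_j,\tau_j\}$, and
\[
\beta_j\E[\rho_j-1]\le\beta_j\E\min\{a_j,\tau_j\}=\Pr[\tau_j\le a_j]=\Pr[\text{an arc of $j$ becomes tight}].
\]
Almost surely, no two jobs get their first tight arc at the same moment. Indeed, if $j$ does so together with another job, that moment ends a step of the run without $j$. Then $\tau_j$ is one of finitely many values determined by the other clocks.

So at most $2n$ jobs get a tight arc. By Corollary~\ref{cor:laminar},
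\[
\E\sum_Qy_Q\le7\Bigl(\sum_jw_j+\sum_{j\in\J_\sg[R]}\beta_j\E[\rho_j-1]\Bigr)\le7(80n+2n).
\]
Let $K=1200$. By Theorem~\ref{thm:arb} and Markov's inequality, with probability at least $1/2$ there is a spanning arborescence of length at most $Kn$.

\emph{Step 2: descriptions.} A \emph{script} is a sequence $(p_a,q_a,j_a)_{a=1}^f$ with $f\le n$, distinct jobs $j_a$, and positions $0\le p_1\le\dots\le p_f\le r$, which can be executed as follows. Start with a list holding $*$ in position $0$, followed by $E$ in a fixed order. At step $a$, position $p_a$ of the list must exist and hold an element of $T_{j_a}^{q_a}$. We then append the unlisted machines of $\sg(j_a)$ in a fixed order. The script \emph{produces} the final set of listed machines. It is \emph{short} if $\sum_aq_a(1+\tau_{j_a})\le Kn$. These definitions do not refer to $R$.

An arborescence of length at most $Kn$ gives a short script that produces $R$. Scan the list in order. For each arc of the arborescence that leaves the current entry and has an unlisted head, record the position, level and job of the arc, and execute that step. Each step lists a new machine of $V$, so there are at most $n$ steps and no job is repeated.

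\emph{Step 3: counting.} In a short script, $(q_a)_a$ and $(\lfloor\tau_{j_a}\rfloor+1)_a$ are sequences of positive integers with sum at most $Kn$. There are at most $4^{Kn}$ such pairs of sequences, and then at most $\binom{r+n}{n}$ sequences of positions. Fix all three.

Given $j_1,\dots,j_{a-1}$, the entry $i$ in position $p_a$ is determined, and $j_a$ must satisfy $i\in T_{j_a}^{q_a}$. The probability that $\lfloor\tau_j\rfloor$ takes a prescribed value is at most $\beta_j$. Summing over the jobs one step at a time and using~\eqref{eq:rate}, the expected number of scripts with the fixed sequences is at most $\prod_ae^{\Gamma gq_a}\le e^{K\Gamma gn}$.

Each saturated set is produced by a short script with probability at least $1/2$. So there are at most $2\cdot4^{Kn}\binom{r+n}{n}e^{K\Gamma gn}$ such sets.
\end{proof}

\subsection{The Cost of the Reservation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
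We split each nonempty $R\sse M$ into layers, in a way that does not depend on the realized sizes. Put $R_{g_0}=\emptyset$. For $g=2g_0,4g_0,\dots,G$, let $R_g$ maximize
\[
\beta_g(\J_\sg[R'])-80|R'|\qquad\text{over }R_{g/2}\sse R'\sse R .
\]
Put $R_{2G}=R$. For $g_0\le g\le G$, define
\[
n_g=|R_{2g}\sm R_g|,\qquad J_g=\J_\sg[R_{2g}]\sm\J_\sg[R_g],
\]
and let $\omega(R)=\sum_gg\,n_g$. The choice of $R_g$ has two consequences.
\begin{itemize}
\item[(a)] For $2g_0\le g\le G$, the set $R_g$ is $g$-saturated over $R_{g/2}$. To see this, compare $R_g$ with $R_g\sm Q$.
\item[(b)] For $g_0\le g\le G$, we have $\beta_g(J_g)\le Cn_g$, where $C=\max\{80,e^{g_0}\}$. For $g>g_0$, compare $R_g$ with $R_{2g}$. For $g=g_0$, use the base machines and~\eqref{eq:beta}.
\end{itemize}

Suppose that $R$ attains $\dens(X;\sg)$ and that this density is at least $B$. Then
\[
X(\J_\sg[R]\sm\J_\sg[R_g])\ge B\,|R\sm R_g|\qquad\text{for every }g.
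\]
Add these inequalities with multiplier $g_0$ for $g=g_0$ and multiplier $g/2$ for $g_0<g\le G$. The result is $\sum_gg\,X(J_g)\ge B\,\omega(R)$. The sets $J_g$ are disjoint, so by Markov's inequality and (b), this event has probability at most
\begin{equation}\label{eq:prob}
\exp\Bigl(\sum_gg\,\beta_g(J_g)-B\,\omega(R)\Bigr)\le e^{-(B-C)\omega(R)} .
\end{equation}

Next we count the sets $R$ with $\omega(R)=\omega$. There are at most $2^\omega$ vectors $(n_g)$, since each gives a partition of the integer $\omega$. Fix one, and let $r=\sum_gn_g\le\omega$. For $g<G$, given $R_g$, Lemma~\ref{lem:count} and (a) leave at most
\[
\binom{r+n_g}{n_g}e^{O(\Gamma gn_g)}\le(1-e^{-g})^{-(r+1)}\,e^{O(\Gamma gn_g)}
\]
choices for $R_{2g}$. Here we used $\binom{r+n}{n}x^n\le(1-x)^{-(r+1)}$ with $x=e^{-g}$. The last layer has at most $m^{n_G}\le e^{\Gamma Gn_G}$ choices. Since $\prod_g(1-e^{-g})^{-1}\le e$, the total count is at most $e^{K'\Gamma\omega}$ for an absolute constant $K'$.

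Together with~\eqref{eq:prob}, this gives, for all $u\ge1$,
\[
\Pr[\dens(X;\sg)\ge C+K'\Gamma+u]\le\sum_{\omega\ge1}e^{-u\omega}\le2e^{-u}.
\]
By~\eqref{eq:reduce} and~\eqref{eq:params}, $\cost(\sg)=O(\Phi(\lambda))$, as required.

\emph{Running time.} Suppose the distributions are given as finite lists of values and probabilities. To find the scaling, compute $\mu=\E\max_jP_j$. By Lemmas~\ref{lem:density} and~\ref{lem:max},
\[
\OPT_m=\Theta\bigl(\mu+\E[\dens(P';S)]\bigr),\qquad\text{where }P'_j=P_j\mathbf 1(P_j<2\mu).
\]
This density is at most $2\mu|\J|$, so polynomially many samples estimate its mean within $\mu/2$ with probability $1-1/m$.

Lemma~\ref{lem:closure} uses polynomially many samples, because $gq\le G=O(\log m)$. Each set $W(U,x)$ is found by a minimum cut. The rule in Lemma~\ref{lem:menus} is applied at most $Nm|\J|$ times. Effective sizes enter only through $U_t$, where upper estimates within a factor $1.01$ leave all the bounds intact. The sampling fails with probability $O(1/m)$, which adds only $O(\OPT_m)$ to the expected cost.
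\end{proof}

\section{Lower Bounds on the Price of Reservation}\label{sec:lower}

All sizes in this section are $0$ or $1$, and a job \emph{appears} if its size is $1$. The \emph{greedy policy} places each job on a least loaded eligible machine. It is adaptive, because it does not look at the size of the job being placed. We add unused machines where needed to have exactly $m$.

\subsection{Disjoint Groups of Identical Machines}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Let $\Lambda=L/k^2$. We may assume that $\Lambda$ exceeds a large constant, since otherwise a single deterministic job will do. Let $s=\lceil L/k\rceil$, so that $k\le s\le2\Lambda k$. Form $\lfloor m/s\rfloor\ge\sqrt m$ groups of $s$ machines. Each group has $n$ jobs of its own, eligible for the whole group, and each job appears with probability $e^{-k}/n$. We take $n$ sufficiently large.

For integers $h\ge1$, the probability that at least $hs$ jobs appear in a given group is at most $e^{-khs}\le m^{-h}$. So the greedy policy shows that $\OPTAD\le1+\sum_{h\ge1}m^{1-h}\le3$.

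Now fix a $k$-reservation. In each group, some $k$ machines contain the reservations of at least $n/\binom sk$ jobs. Let
\[
\nu=e^{-k}\Big/\binom sk\ \ge\ (15\Lambda)^{-k},\qquad B=\lfloor c\Lambda/\ln\Lambda\rfloor,
\]
where $c>0$ is a small constant. By the Poisson limit, the probability that at least $Bk$ of these jobs appear is at least
\[
\Bigl(\frac{\nu}{3Bk}\Bigr)^{Bk}\ge\exp\bigl(-Bk^2(\ln(15\Lambda)+\ln(3B)+1)\bigr)\ge m^{-1/2}.
\]
With probability at least $1-1/e$ this happens in some group, and then the makespan is at least $B$.
\end{proof}

\subsection{An Expander That Cannot Be Sparsified}

The next construction uses two known ingredients. One is a locally dense code~\cite{DMS}, which has many codewords in balls of radius slightly more than half its distance. The other is a family of Gaussian filters~\cite{BDGL}, which we normalize as in the Brown--Resnick process~\cite{BR}. All asymptotics are for $L\to\infty$ with $\kappa$ and $\delta$ fixed.

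\begin{lemma}\label{lem:gadget}
Fix $\kappa\in(0,1)$ and $\delta\in(0,1/4)$ with $\kappa':=\kappa/(1-4\delta)<1$. For large $L$, there are an integer $D=(\ln L)^{O(1)}$ and a system of at most $2^D$ jobs and at most $2D^2L\,2^D$ machines such that:
\begin{itemize}
\item[(i)] every set $Z$ of at most $L$ jobs has $|\bigcup_{x\in Z}S_x|\ge2|Z|$;
\item[(ii)] for every $k$-reservation with $k\le L^\kappa$, some set of at most $2D^2L^{1+\delta-(1-\sqrt{\kappa'})^2/2}$ machines contains the reservations of at least $L$ jobs.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{The jobs.} Let $\ell=\ln L$, $d=\lceil\ell^4\rceil$ and $r=\lceil(1+\delta)d\rceil$. Let $D$ be the least integer of the form $2^\mu-1$ that is at least $\ell^{10/\delta}$. The jobs are the words of a binary BCH code $\Code$ of length $D$, distance at least $2d+1$ and size at least $2^D/(D+1)^d$; see~\cite{MS}. For large $L$,
\begin{equation}\label{eq:list}
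\frac{|\Code|}{2^D}\binom Dr\ge\frac{D^{\delta d}}{(2r)^r}\ge(\ell^2/25)^d\ge4L .
\end{equation}
Define
\[
\zeta=\sqrt{2\ell},\quad z=\sqrt{\kappa'}\,\zeta,\quad\varphi=\frac{\zeta-z}2,\quad\psi=\varphi\sqrt{d/r},\quad t=D^2e^{(\zeta-\psi)^2/2},\quad\Delta=\frac{\varphi^2}2+\varphi z .
\]
Then $(1-\delta)\varphi\le\psi\le\varphi\le\zeta/2$ and $D^2\le t\le D^2L$.

Identify the cube with $\{-a,a\}^D$, where $2a=\varphi/\sqrt r$. All its points have squared norm $v=a^2D\ge\psi^2$. Distinct codewords have squared distance at least $2\psi^2$, and hence inner product at most $v-\psi^2$.

\emph{The machines.} Take a Poisson process of points $(y,s)\in\mathbb R^D\times\mathbb R$ with intensity $t\,\gamma(dy)\,e^{-s}ds$, where $\gamma$ is the standard Gaussian measure. For $u$ in the cube, let
\[
h_u(y,s)=s+\langle y,u\rangle-v/2 .
\]
For $x\in\Code$, let $S_x$ be the set of points with $h_x\ge0$. The machines are the points of $\bigcup_xS_x$. For $u$ in the cube, let $R_u$ be the set of points with $h_u\ge-\Delta$.

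Integrating over $s$ and then $y$ gives $\E|S_x|=t$ and $\E|R_u|=te^\Delta$. It also shows that the vector $y$ of a point of $S_x$ has distribution $N(x,I)$. Since $t\ge D^2$, with probability $1-o(1)$ we have $|S_x|\le2t$ and $|R_u|\le2te^\Delta$ for all $x$ and $u$. This bounds the number of machines as claimed. We also note that
\begin{equation}\label{eq:size}
te^\Delta\le D^2L\,e^{-(1-\delta)\varphi\zeta+\varphi^2+\varphi z}=D^2L\,e^{\delta\varphi\zeta-\varphi^2}\le D^2L^{1+\delta-(1-\sqrt{\kappa'})^2/2}.
\end{equation}

\emph{Proof of (i).} Let $Z\sse\Code$ have size $N$, where $1\le N\le L$. The number $|\bigcup_{x\in Z}S_x|$ is Poisson with mean $t\,\E\exp(\max_{x\in Z}\langle y,x\rangle-v/2)$. Compare $(\langle y,x\rangle)_{x\in Z}$ with $(\sqrt{v-\psi^2}\,\xi_0+\psi\xi_x)_{x\in Z}$, where the $\xi$'s are independent standard Gaussians. By Theorem~\ref{thm:slepian}, the mean is at least $t\,\E\exp(\psi\max_{x\in Z}\xi_x-\psi^2/2)$.

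Let $\zeta_N=\sqrt{2\ln N}\in[0,\zeta]$. The standard Gaussian tail estimate gives $\Pr[\max_x\xi_x\ge\zeta_N]=\Omega(1/\zeta)$. So the mean is at least
\[
\Omega(t/\zeta)\,e^{\psi\zeta_N-\psi^2/2}=\Omega(D^2/\zeta)\,N\exp\Bigl(\frac{(\zeta-\psi)^2-(\zeta_N-\psi)^2}{2}\Bigr)\ge16DN,
\]
where we used $|\zeta_N-\psi|\le\zeta-\psi$. Thus $Z$ violates (i) with probability at most $e^{-2DN}$. There are at most $2^{DN}$ sets of size $N$, so (i) holds with probability $1-o(1)$.

\emph{Proof of (ii).} For a point $(y,s)\in S_x$, the numbers $b_c=(y_c-x_c)\operatorname{sign}(x_c)$, $c\in[D]$, are independent standard Gaussians. Call $x$ \emph{regular} if every point of $S_x$ satisfies
\[
\max_c|b_c|\le\ell,\qquad\sum_cb_c\le\ell\sqrt D,\qquad\sum_cb_c^2\le(1+\delta)D .
\]
A point fails these conditions with probability $O(De^{-\ell^2/2})+e^{-\Omega(\delta^2D)}=o(1/t)$. So with probability $1-o(1)$, at least half of the codewords are regular. Fix an outcome of the process that has all the properties obtained so far.

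Let $x$ be regular and let $(y,s)\in S_x$. Obtain $u$ from $x$ by flipping a uniformly random set $I$ of $r$ coordinates. Then
\[
h_u(y,s)-h_x(y,s)=-\frac{\varphi^2}2-\frac{\varphi}{\sqrt r}\sum_{c\in I}b_c .
\]
So $(y,s)\in R_u$ unless $\sum_{c\in I}b_c>z\sqrt r$. Let $\theta=z/\sqrt r$, and note that $\theta\ell=o(1)$. By Maclaurin's inequality,
\[
\E\exp\Bigl(\theta\sum_{c\in I}b_c\Bigr)\le\Bigl(\frac1D\sum_ce^{\theta b_c}\Bigr)^r\le\Bigl(1+\frac{\theta\ell}{\sqrt D}+\frac{(1+\delta)^2\theta^2}2\Bigr)^r\le e^{(1+3\delta)z^2/2+o(1)} .
\]
By Markov's inequality, $\Pr[(y,s)\notin R_u]\le e^{-(1-3\delta)z^2/2+o(1)}\le\frac12L^{-\kappa}$.

Now fix a $k$-reservation $\sg$ with $k\le L^\kappa$. For each regular $x$, a union bound shows that $\sg(x)\sse R_u$ for at least half of the $\binom Dr$ choices of $u$. By averaging and~\eqref{eq:list}, some $R_u$ contains the reservations of at least $L$ jobs. Its size is bounded by twice~\eqref{eq:size}.
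\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
The system in Lemma~\ref{lem:gadget} has $m^{o(1)}$ machines. Take $m^{1-o(1)}$ disjoint copies of it, and let each job appear with probability $2^{-D}$.

Let $Y$ be the number of jobs that appear in a given copy. Since $\E Y\le1$, we have $\Pr[Y\ge h]\le1/h!$, and so $\E[Y\mathbf 1(Y>L)]=o(1/m)$. When $Y\le L$, we analyze the greedy policy as in~\cite{ANR}. Let $Z_h$ be the set of jobs that raise the load of their machine to $h$. Every machine eligible for a job of $Z_{h+1}$ ends with load at least $h$, and exactly $|Z_h|$ machines end with such a load. By (i), $|Z_h|\ge2|Z_{h+1}|$. So the makespan in this copy is at most $1+\log_2L$. Hence $\OPTAD=O(\log L)$.

Now fix a $k$-reservation with $k\le L^\kappa$. In each copy, choose $\lfloor L/D\rfloor$ of the jobs given by (ii). They all appear with probability at least $2^{-L}=m^{-\ln2}$. With probability $1-o(1)$ this happens in some copy, and the makespan is then at least
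\[
\frac{\lfloor L/D\rfloor}{2D^2L^{1+\delta-(1-\sqrt{\kappa'})^2/2}}=L^{(1-\sqrt{\kappa'})^2/2-\delta-o(1)} .
\]
Since $\delta>0$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\section{Conclusions}

Eligibility constraints raise the number of reservations needed for a constant factor from two to $(\log m)^{1\pm o(1)}$. Our bounds match up to a constant for constant $k$, and they agree on the exponent of this threshold. They do not determine the price in between. For $k=(\log m)^\kappa$, its exponent lies between $\max\{1-2\kappa,(1-\sqrt\kappa)^2/2\}$ and $1-\kappa$.

Two further questions remain. Do $O(\log m)$ reservations compete with the adaptive optimum on unrelated machines? And for small $k$, where the omniscient optimum is too weak a lower bound, can $\OPT_k$ itself be approximated within a constant factor on restricted machines?

\begin{thebibliography}{AGIOS26}
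\small

\bibitem[ABKU99]{ABKU} Y.~Azar, A.~Broder, A.~Karlin and E.~Upfal. Balanced allocations. \emph{SIAM J. Comput.} 29, 1999.

\bibitem[ABLLW25]{ABLLW} S.~Assadi, A.~Bernstein, Z.~Langley, L.~C.~Lau and R.~Wang. Streaming and communication complexity of load-balancing via matching contractors. \emph{SODA}, 2025.

\bibitem[ACR26]{ACR} S.~Ahmadian, E.~Cohen and M.~Roghani. Locally sparsified, globally near-optimal: matching under independent vertex arrivals. arXiv:2609.27161, 2026.

\bibitem[AGIOS26]{AGIOS} D.~Alem\'an Espinosa, N.~Garg, S.~Ibrahimpur, N.~Olver and C.~Swamy. Stochastic load balancing with machine reservations. \emph{IPCO}, 2026. arXiv:2607.25183.

\bibitem[ANR95]{ANR} Y.~Azar, J.~Naor and R.~Rom. The competitiveness of on-line assignments. \emph{J. Algorithms} 18, 1995.

\bibitem[BDGL16]{BDGL} A.~Becker, L.~Ducas, N.~Gama and T.~Laarhoven. New directions in nearest neighbor searching with applications to lattice sieving. \emph{SODA}, 2016.

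\bibitem[BPSS26]{BPSS} N.~Bansal, M.~Prabhu, S.~Singla and S.~M.~Sundaram. Online graph balancing and the power of two choices. arXiv:2604.04159, 2026.

\bibitem[BR77]{BR} B.~M.~Brown and S.~I.~Resnick. Extreme values of independent stochastic processes. \emph{J. Appl. Probab.} 14, 1977.

\bibitem[DMS03]{DMS} I.~Dumer, D.~Micciancio and M.~Sudan. Hardness of approximating the minimum distance of a linear code. \emph{IEEE Trans. Inform. Theory} 49, 2003.

\bibitem[Edm67]{Edm} J.~Edmonds. Optimum branchings. \emph{J. Res. Nat. Bur. Standards} 71B, 1967.

\bibitem[EGMMZ22]{EGMMZ} F.~Eberle, A.~Gupta, N.~Megow, B.~Moseley and R.~Zhou. Configuration balancing for stochastic requests. arXiv:2208.13702, 2022.

\bibitem[Ful74]{Ful} D.~R.~Fulkerson. Packing rooted directed cuts in a weighted directed graph. \emph{Math. Programming} 6, 1974.

\bibitem[GKNS21]{GKNS} A.~Gupta, A.~Kumar, V.~Nagarajan and X.~Shen. Stochastic load balancing on unrelated machines. \emph{Math. Oper. Res.} 46, 2021.

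\bibitem[God08]{God} P.~B.~Godfrey. Balls and bins with structure: balanced allocations on hypergraphs. \emph{SODA}, 2008.

\bibitem[HMT26]{HMT} G.~Hoppenworth, S.~Mahabadi and J.~Tarnawski. Improved sparsification for load balancing. arXiv:2611.39329, 2026.

\bibitem[IS20]{IS} S.~Ibrahimpur and C.~Swamy. Approximation algorithms for stochastic minimum-norm combinatorial optimization. \emph{FOCS}, 2020.

\bibitem[KKT95]{KKT} D.~Karger, P.~Klein and R.~Tarjan. A randomized linear-time algorithm to find minimum spanning trees. \emph{J. ACM} 42, 1995.

\bibitem[KP06]{KP} K.~Kenthapadi and R.~Panigrahy. Balanced allocation on graphs. \emph{SODA}, 2006.

\bibitem[KR16]{KR} C.~Konrad and A.~Ros\'en. Approximating semi-matchings in streaming and in two-party communication. \emph{ACM Trans. Algorithms} 12, 2016.

\bibitem[KRT00]{KRT} J.~Kleinberg, Y.~Rabani and \'E.~Tardos. Allocating bandwidth for bursty connections. \emph{SIAM J. Comput.} 30, 2000.

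\bibitem[LST90]{LST} J.~K.~Lenstra, D.~Shmoys and \'E.~Tardos. Approximation algorithms for scheduling unrelated parallel machines. \emph{Math. Programming} 46, 1990.

\bibitem[MS77]{MS} F.~J.~MacWilliams and N.~J.~A.~Sloane. \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.

\bibitem[Sle62]{Sle} D.~Slepian. The one-sided barrier problem for Gaussian noise. \emph{Bell System Tech. J.} 41, 1962.

\bibitem[Tal95]{Tal} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES} 81, 1995.

\end{thebibliography}

\end{document}
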